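\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{\bf A short proof of the local rigidity of Thurston's sphere packings on 3-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Xu proved two rigidity theorems for Thurston's Euclidean sphere packings on triangulated 3-manifolds, one for the combinatorial Ricci curvature and one for the combinatorial scalar curvature. They assumed that the intersection angles are all equal or add up to more than $\pi$ on each face, and their proof is computer-assisted. We give a short elementary proof of both theorems, which is valid for all intersection angles in $[0,\frac{\pi}{2}]$. The main tool is a splitting of the Dirichlet energy of a tetrahedron into two quadratic forms. One has nonnegative coefficients, and the other is nonnegative by Lagrange's identity.
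\end{abstract}

\section{Introduction}

A circle packing with non-obtuse intersection angles on a triangulated surface is determined by its discrete curvature, up to scaling in the Euclidean case (Thurston \cite{T}, Chapter 13). The study of the corresponding question in dimension three began with the tangential sphere packings of Cooper-Rivin \cite{CR}. Their local rigidity is due to Cooper-Rivin \cite{CR}, Rivin \cite{R} and Glickenstein \cite{G1,G2}, and their global rigidity to Xu \cite{X1}. Glickenstein \cite{G3} developed the variational formulas for general discrete conformal structures, and He-Xu \cite{HX} used them to prove rigidity for two families of packings with intersecting spheres. The purpose of this paper is to give a simpler proof of the theorems of He-Xu.

Let $M$ be a closed connected 3-manifold, and let $\mathcal{T}$ be a triangulation of $M$ with vertex set $V$, edge set $E$, face set $F$ and set of tetrahedra $T$. A \emph{weight} is a map $\Phi:E\to[0,\frac{\pi}{2}]$. We write $j\sim i$ if $\{ij\}\in E$.

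\begin{definition}[\cite{HX}]
A \emph{Thurston's sphere packing metric} on $(M,\mathcal{T},\Phi)$ is a vector $r\in\mathbb{R}^V_{>0}$ for which the edge lengths
\begin{equation}\label{length}
l_{ij}=\sqrt{r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}}
\end{equation}
make every $\sigma\in T$ a nondegenerate Euclidean tetrahedron. These metrics form an open cone $\Omega\subset\mathbb{R}^V_{>0}$.
\end{definition}

\begin{definition}[\cite{Re}]
Let $\beta_{ij,kl}$ be the dihedral angle of the tetrahedron $\{ijkl\}$ at its edge $\{ij\}$. The \emph{combinatorial Ricci curvature} of the edge $\{ij\}$ is the angle deficit
\[
K_{ij}=2\pi-\sum_{\{ijkl\}\in T}\beta_{ij,kl}.
\]
\end{definition}

The first result is the infinitesimal rigidity for this curvature.

\begin{theorem}\label{thm Ricci}
Let $\Phi:E\to[0,\frac{\pi}{2}]$ be any weight. Every $\overline r\in\Omega$ has a neighborhood in which any two metrics with the same combinatorial Ricci curvature are proportional. In particular, scalings are the only continuous deformations in $\Omega$ that preserve the combinatorial Ricci curvature.
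\end{theorem}

The second result concerns a curvature at the vertices.

\begin{definition}[\cite{G3,HX}]\label{def scalar}
In the triangle with side lengths $r_i,r_j,l_{ij}$, let $\tau_{ij}$ be the angle opposite to $r_j$, so that
$\cos\tau_{ij}=(r_i+r_j\cos\Phi_{ij})/l_{ij}=\partial l_{ij}/\partial r_i$.
The \emph{combinatorial scalar curvature} of the vertex $i$ is
\[
K_i=\sum_{j\sim i}K_{ij}\cos\tau_{ij}.
\]
\end{definition}

\begin{theorem}\label{thm scalar}
Let $\Phi:E\to[0,\frac{\pi}{2}]$ be any weight, and let $\overline r\in\Omega$ satisfy $K_{ij}(\overline r)\sin^2\Phi_{ij}\geq0$ for all $\{ij\}\in E$. Then $\overline r$ has a neighborhood in which any two metrics with the same combinatorial scalar curvature are proportional.
\end{theorem}

\begin{remark}
Theorems 1.3 and 1.5 of \cite{HX} are these two results under the extra assumption that
\begin{equation}\label{conditions}
\Phi_{ij}+\Phi_{ik}+\Phi_{jk}>\pi\ \text{ for all }\{ijk\}\in F,
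\qquad\text{or}\qquad \Phi\text{ is constant}.
\end{equation}
At the end of their paper, He-Xu suggest that \eqref{conditions} should be unnecessary, and our proof confirms this. They also conjecture a global version of Theorem \ref{thm scalar} (\cite{HX}, Conjecture 1), which we do not address.
\end{remark}

As in \cite{G3,HX}, both theorems are reduced to the negative semi-definiteness of a discrete Laplacian. The difficulty is that the geometric center of a tetrahedron may lie outside the tetrahedron, and then the Laplacian may have negative edge coefficients. This happens even for $\Phi\equiv0$. For constant $\Phi$, He-Xu follow the approach of \cite{G2}. They prove that the admissible space of a tetrahedron is connected, show by computer algebra that a $3\times3$ minor never vanishes on it, and conclude by the continuity of eigenvalues. Doehrman-Glickenstein \cite{DG} found a geometric formula for this minor, which makes it easy to evaluate for tangential packings. More recently, He-Hu-Lei \cite{HHL} gave a geometric proof of rigidity for tangential packings on a single tetrahedron. He-Xu-Zheng \cite{HXZ} proved the hyperbolic versions of the results in \cite{HX}, again through the connectedness of the admissible space and under conditions of the type \eqref{conditions}.

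Our argument works in one fixed tetrahedron, and needs neither the topology of the admissible space nor a determinant. It starts from the known fact that the center projects into each of the four faces. An identity of plane trigonometry splits each coefficient of the Laplacian into two terms. The first terms are nonnegative. The second terms may be negative, but together they form a multiple of $\sum_{i<j}a_ia_j(f_i-f_j)^2$ for four explicit numbers $a_i$, and the sign of this expression can be read off from Lagrange's identity. The splitting \eqref{splitting} and Lemma \ref{key lemma} are the new steps. Lemma \ref{lemma h} and Theorem \ref{variation} are known, and we include short proofs to keep the paper self-contained.

Section \ref{section 2} collects the properties of the geometric center. In Section \ref{section 3}, we prove that the discrete Laplacian is negative semi-definite, i.e.\ Theorem \ref{thm Laplacian}. In Section \ref{section 4}, we derive Glickenstein's variational formula and deduce Theorem \ref{thm Ricci} and Theorem \ref{thm scalar}.

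\section{Geometric center of a tetrahedron}\label{section 2}

Fix $r\in\Omega$ and a tetrahedron $\sigma=\{1234\}\in T$, realized with vertices $v_1,v_2,v_3,v_4\in\mathbb{R}^3$. When we work in $\sigma$, the indices $i,j,k,l$ are a permutation of $1,2,3,4$, and $\beta_{ij}$ stands for $\beta_{ij,kl}$. Let $F_l=\{ijk\}$ be the face opposite to $v_l$, with area $A_l$ and inward unit normal $n_l$. We will use the standard formulas
\begin{equation}\label{standard}
\langle n_k,n_l\rangle=-\cos\beta_{ij},\qquad
\sum_{l=1}^4A_ln_l=0,\qquad
2A_kA_l\sin\beta_{ij}=3\,l_{ij}\Vol(\sigma).
\end{equation}

The \emph{geometric center} of $\sigma$ \cite{G3,G4} is the point $c$ for which $|c-v_i|^2-r_i^2$ does not depend on $i$. This condition consists of three independent linear equations, so $c$ exists and is unique.

Set $u_{ij}=(v_j-v_i)/l_{ij}$. Let $\nu_{ij,k}$ be the unit vector parallel to the face $\{ijk\}$, orthogonal to the edge $\{ij\}$, and pointing into the face. Then $u_{ij},\nu_{ij,k},n_l$ is an orthonormal basis, and we define $d_{ij}$, $h_{ij,k}$ and $H_l$ by
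\begin{equation}\label{coordinates}
c-v_i=d_{ij}u_{ij}+h_{ij,k}\nu_{ij,k}+H_ln_l.
\end{equation}
Thus $H_l$ is the signed distance from $c$ to the plane of $F_l$, denoted by $h_{ijk,l}$ in \cite{G3,HX}. The number $h_{ij,k}=h_{ji,k}$ is the signed distance from the projection of $c$ on that plane to the line $v_iv_j$. By the definition of $c$ and \eqref{length},
\begin{equation}\label{d}
d_{ij}=\frac{l_{ij}^2+r_i^2-r_j^2}{2l_{ij}}
=\frac{r_i^2+r_ir_j\cos\Phi_{ij}}{l_{ij}}
=r_i\frac{\partial l_{ij}}{\partial r_i}.
\end{equation}

\begin{lemma}\label{lemma trig}
Let $\gamma$ be the angle of the face $\{ijk\}$ at $v_i$. Then
\begin{align}
h_{ij,k}\sin\gamma&=d_{ik}-d_{ij}\cos\gamma,\label{face 1}\\
d_{ij}\nu_{ij,k}+d_{ik}\nu_{ik,j}&=h_{ij,k}u_{ij}+h_{ik,j}u_{ik},\label{face 2}\\
h_{ij,k}\sin\beta_{ij}&=H_k+H_l\cos\beta_{ij},\label{edge 1}\\
h_{ij,k}H_l+h_{ij,l}H_k&=(h_{ij,k}h_{ij,l}+H_kH_l)\sin\beta_{ij}.\label{edge 2}
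\end{align}
\end{lemma}

\begin{proof}
Consider a plane angle $\theta\in(0,\pi)$ whose sides have unit directions $e,e'$ and inward unit normals $m,m'$. Then
\begin{equation}\label{frames}
e'=e\cos\theta+m\sin\theta,\qquad m'=e\sin\theta-m\cos\theta.
\end{equation}
If $xe+ym=x'e'+y'm'$, it follows that
\begin{equation}\label{plane 1}
x'=x\cos\theta+y\sin\theta,\qquad y'=x\sin\theta-y\cos\theta.
\end{equation}
Substituting \eqref{frames} and \eqref{plane 1}, we get
\begin{equation}\label{plane 2}
xm+x'm'=ye+y'e',\qquad xy+x'y'=(xx'+yy')\sin\theta,
\end{equation}
where both sides of the last identity equal $(x^2-y^2)\sin\theta\cos\theta+2xy\sin^2\theta$.

For the face angle $\theta=\gamma$, by \eqref{coordinates} we may take
\[
(e,m,x,y)=(u_{ij},\nu_{ij,k},d_{ij},h_{ij,k}),\quad
(e',m',x',y')=(u_{ik},\nu_{ik,j},d_{ik},h_{ik,j}).
\]
The first identities in \eqref{plane 1} and \eqref{plane 2} become \eqref{face 1} and \eqref{face 2}. For the dihedral angle $\theta=\beta_{ij}$, we take
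\[
(e,m,x,y)=(\nu_{ij,k},n_l,h_{ij,k},H_l),\quad
(e',m',x',y')=(\nu_{ij,l},n_k,h_{ij,l},H_k).
\]
The second identities become \eqref{edge 1} and \eqref{edge 2}.
\end{proof}

The next lemma says that $c$ projects into every face. This is a fact about three circles in a plane which goes back to Thurston \cite{T}. The formula in its proof appears in \cite{X2,HX}.

\begin{lemma}\label{lemma h}
We have $h_{ij,k}\geq0$, with equality only if $\Phi_{ij}=0$ and $\Phi_{ik}=\Phi_{jk}=\frac{\pi}{2}$.
\end{lemma}

\begin{proof}
Put $p_{ij}=r_ir_j\cos\Phi_{ij}\geq0$. By the cosine law,
$l_{ij}l_{ik}\cos\gamma=r_i^2+p_{ij}+p_{ik}-p_{jk}$.
Multiplying \eqref{face 1} by $l_{ij}^2l_{ik}$ and using \eqref{d}, we obtain
\begin{align*}
2A_l\,l_{ij}h_{ij,k}
&=(r_i^2+r_j^2+2p_{ij})(r_i^2+p_{ik})-(r_i^2+p_{ij})(r_i^2+p_{ij}+p_{ik}-p_{jk})\\
&=r_i^2r_j^2\sin^2\Phi_{ij}+p_{ik}(r_j^2+p_{ij})+p_{jk}(r_i^2+p_{ij}).
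\end{align*}
The three terms are nonnegative, and they all vanish only in the stated case.
\end{proof}

\section{Discrete Laplacian for arbitrary weights}\label{section 3}

\subsection{Definition of the Laplacian and its energy}

\begin{definition}[\cite{G3}]
The \emph{dual area} of the edge $\{ij\}$ in the tetrahedron $\{ijkl\}$ is
$A_{ij,kl}=\frac12(h_{ij,k}H_l+h_{ij,l}H_k)$.
Let $l_{ij}^*$ be the sum of these areas over the tetrahedra containing $\{ij\}$. The \emph{discrete Laplacian} of $r\in\Omega$ acts on $f\in\mathbb{R}^V$ by
\[
\triangle f_i=\sum_{j\sim i}\frac{l_{ij}^*}{l_{ij}}(f_j-f_i).
\]
\end{definition}

Grouping the terms by tetrahedra gives
\begin{equation}\label{energy}
-2\sum_{i\in V}f_i\triangle f_i=\sum_{\sigma\in T}\mathcal{E}_\sigma(f),
\qquad
\mathcal{E}_\sigma(f):=\sum_{\{ij\}\subset\sigma}\frac{h_{ij,k}H_l+h_{ij,l}H_k}{l_{ij}}(f_i-f_j)^2.
\end{equation}
We call $\mathcal{E}_\sigma$ the \emph{Dirichlet energy} of $\sigma$.

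\subsection{Negative semi-definiteness}

\begin{theorem}\label{thm Laplacian}
Let $\Phi:E\to[0,\frac{\pi}{2}]$ be any weight and let $r\in\Omega$. For every $\sigma\in T$ we have $\mathcal{E}_\sigma(f)\geq0$, with equality only if $f$ is constant on the vertices of $\sigma$. Consequently, $\triangle$ is negative semi-definite and its kernel consists of the constant functions.
\end{theorem}

By \eqref{edge 2}, the energy splits as $\mathcal{E}_\sigma=\mathcal{E}^h_\sigma+\mathcal{E}^H_\sigma$, where
\begin{equation}\label{splitting}
\begin{aligned}
\mathcal{E}^h_\sigma(f)&=\sum_{\{ij\}\subset\sigma}\frac{\sin\beta_{ij}}{l_{ij}}\,h_{ij,k}h_{ij,l}\,(f_i-f_j)^2,\\
\mathcal{E}^H_\sigma(f)&=\sum_{\{ij\}\subset\sigma}\frac{\sin\beta_{ij}}{l_{ij}}\,H_kH_l\,(f_i-f_j)^2.
\end{aligned}
\end{equation}
The coefficients of $\mathcal{E}^h_\sigma$ are nonnegative by Lemma \ref{lemma h}. Those of $\mathcal{E}^H_\sigma$ take both signs when $c$ lies outside $\sigma$, but we still have the following inequality.

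\begin{lemma}\label{key lemma}
$\mathcal{E}^H_\sigma(f)\geq0$ for all $f$.
\end{lemma}

\begin{proof}
This is clear if $H_1,H_2,H_3,H_4\geq0$, so we may assume $H_4<0$. For $k=1,2,3$, let $\theta_k$ be the dihedral angle between $F_k$ and $F_4$. Applying \eqref{edge 1} and Lemma \ref{lemma h} to each of these two faces gives
\begin{equation}\label{two inequalities}
H_k+H_4\cos\theta_k\geq0,\qquad H_4+H_k\cos\theta_k\geq0.
\end{equation}
The sum of the two inequalities is $(H_k+H_4)(1+\cos\theta_k)\geq0$, so $H_k\geq-H_4>0$. Hence the numbers $a_i=A_i/H_i$ are defined and satisfy
\[
a_1,a_2,a_3>0>a_4.
\]
By \eqref{standard}, $A_4=\sum_{k=1}^3A_k\cos\theta_k$. Together with the second inequality in \eqref{two inequalities}, this gives
\begin{equation}\label{sum a}
a_1+a_2+a_3+a_4=\sum_{k=1}^3A_k\,\frac{H_4+H_k\cos\theta_k}{H_kH_4}\leq0.
\end{equation}
By the last formula in \eqref{standard}, the coefficients of $\mathcal{E}^H_\sigma$ are
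\[
\frac{\sin\beta_{ij}}{l_{ij}}H_kH_l=\frac{3\Vol(\sigma)}{2a_ka_l}=\lambda\,a_ia_j,
\qquad\text{where }\ \lambda=\frac{3\Vol(\sigma)}{2a_1a_2a_3a_4}<0.
\]
After subtracting a constant from $f$, we may assume $f_4=0$. Lagrange's identity then reads
\[
\mathcal{E}^H_\sigma(f)=\lambda\sum_{i<j}a_ia_j(f_i-f_j)^2
=\lambda\bigg[\Big(\sum_{i=1}^4a_i\Big)\Big(\sum_{i=1}^3a_if_i^2\Big)-\Big(\sum_{i=1}^3a_if_i\Big)^2\bigg].
\]
The bracket is nonpositive by \eqref{sum a} and $a_1,a_2,a_3>0$. As $\lambda<0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Laplacian}]
By Lemma \ref{key lemma} and Lemma \ref{lemma h}, $\mathcal{E}_\sigma(f)\geq\mathcal{E}^h_\sigma(f)\geq0$. Suppose $\mathcal{E}_\sigma(f)=0$. Then $f_i=f_j$ on every edge with $h_{ij,k}h_{ij,l}>0$. By Lemma \ref{lemma h}, this includes all edges with $\Phi_{ij}\neq0$. On any remaining edge $\{ij\}$ we have, say, $h_{ij,k}=0$. Then $\Phi_{ik}=\Phi_{jk}=\frac{\pi}{2}\neq0$ by the same lemma, so $f_i=f_k=f_j$. Thus $f$ is constant on the vertices of $\sigma$. The statement about $\triangle$ follows from \eqref{energy}, since $M$ is connected.
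\end{proof}

\section{Rigidity of sphere packing metrics}\label{section 4}

Given $r\in\Omega$ and $f\in\mathbb{R}^V$, consider the line $r_i(t)=(1+tf_i)r_i$, and denote derivatives at $t=0$ by dots. Every tangent vector at $r$ arises in this way, and the constant functions $f$ correspond to scalings. The following form of Glickenstein's variational formula relates the curvature to the energy. The proof is in the spirit of the geometric argument in \cite{G3}, with each vertex moving along its line through the center.

\begin{theorem}[\cite{G3}, Theorem 31]\label{variation}
For every $\sigma\in T$,
\[
\sum_{\{ij\}\subset\sigma}\dot\beta_{ij}\,\dot l_{ij}=-\mathcal{E}_\sigma(f).
\]
\end{theorem}

\begin{proof}
By \eqref{d}, $\dot l_{ij}=d_{ij}f_i+d_{ji}f_j$. By \eqref{coordinates}, moving the vertices with velocities $\dot v_i=f_i(v_i-c)$ changes the lengths at the same rates. The dihedral angles are smooth functions of the lengths, so we may compute $\dot\beta_{ij}$ from this motion.

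Let $\xi$ be the gradient of the affine function on $\mathbb{R}^3$ with values $f_i$ at the vertices $v_i$. Differentiating $\langle n_l,v_j-v_i\rangle=0$ and using $\langle n_l,\dot v_i\rangle=-H_lf_i$ for $i\neq l$, we get
\[
\langle\dot n_l,v_j-v_i\rangle=H_l(f_j-f_i)=H_l\langle\xi,v_j-v_i\rangle.
\]
Since also $\dot n_l\perp n_l$, the vector $\dot n_l$ is the component of $H_l\xi$ parallel to $F_l$. By \eqref{frames}, the component of $n_k$ parallel to $F_l$ is $\nu_{ij,k}\sin\beta_{ij}$. Differentiating $\cos\beta_{ij}=-\langle n_k,n_l\rangle$ therefore gives
\[
\dot\beta_{ij}=\frac{\langle\dot n_l,n_k\rangle+\langle\dot n_k,n_l\rangle}{\sin\beta_{ij}}
=H_l\langle\xi,\nu_{ij,k}\rangle+H_k\langle\xi,\nu_{ij,l}\rangle.
\]
Hence $\sum\dot\beta_{ij}\dot l_{ij}=\sum_{l=1}^4H_lS_l$, where
$S_l=\sum_{\{ij\}\subset F_l}\dot l_{ij}\langle\xi,\nu_{ij,k}\rangle$.
We group the terms of $S_l$ by vertices, and then use \eqref{face 2} and $\langle\xi,u_{ij}\rangle=(f_j-f_i)/l_{ij}$:
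\begin{align*}
S_l&=\sum_{i\in F_l}f_i\,\langle\xi,\,d_{ij}\nu_{ij,k}+d_{ik}\nu_{ik,j}\rangle\\
&=\sum_{i\in F_l}f_i\Big(\frac{h_{ij,k}}{l_{ij}}(f_j-f_i)+\frac{h_{ik,j}}{l_{ik}}(f_k-f_i)\Big)
=-\sum_{\{ij\}\subset F_l}\frac{h_{ij,k}}{l_{ij}}(f_i-f_j)^2.
\end{align*}
Multiplying by $H_l$ and summing over $l$ gives $-\mathcal{E}_\sigma(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Ricci} and Theorem \ref{thm scalar}]
Take $r=\overline r$, and let $f$ be nonconstant. By Theorem \ref{variation} and Theorem \ref{thm Laplacian},
\begin{equation}\label{Ricci positive}
\sum_{\{ij\}\in E}\dot K_{ij}\,\dot l_{ij}=\sum_{\sigma\in T}\mathcal{E}_\sigma(f)>0.
\end{equation}
In particular, some $\dot K_{ij}$ is nonzero.

By Definition \ref{def scalar}, the identity $\sum_{i\in V}K_i\frac{dr_i}{dt}=\sum_{\{ij\}\in E}K_{ij}\frac{dl_{ij}}{dt}$ holds along the line $r(t)$. Moreover, \eqref{length} gives $\ddot l_{ij}=l_{ij}^{-3}r_i^2r_j^2\sin^2\Phi_{ij}\,(f_i-f_j)^2$. Differentiating the identity at $t=0$, we find
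\[
\sum_{i\in V}\dot K_i\,\dot r_i
=\sum_{\{ij\}\in E}\dot K_{ij}\,\dot l_{ij}
+\sum_{\{ij\}\in E}K_{ij}\sin^2\Phi_{ij}\,\frac{r_i^2r_j^2}{l_{ij}^3}(f_i-f_j)^2.
\]
Under the hypothesis of Theorem \ref{thm scalar}, this is positive by \eqref{Ricci positive}, so some $\dot K_i$ is nonzero.

Now let $\Psi$ be the map $r\mapsto(K_{ij})_{\{ij\}\in E}$ in the case of Theorem \ref{thm Ricci}, and the map $r\mapsto(K_i)_{i\in V}$ in the case of Theorem \ref{thm scalar}. In both cases $\Psi$ is smooth on $\Omega$ and invariant under scaling, and we have shown that the kernel of its differential at $\overline r$ is $\mathbb{R}\overline r$. The restriction of $\Psi$ to the slice $\{r\in\Omega:\sum r_i=\sum\overline r_i\}$ is therefore an immersion at $\overline r$, and so it is injective on a neighborhood $U_0$ of $\overline r$ in the slice. In the neighborhood $U=\{sr:s>0,\ r\in U_0\}$ of $\overline r$, any two metrics with the same image under $\Psi$ are proportional.

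Finally, consider a continuous path in $\Omega$ with constant combinatorial Ricci curvature. By what we have just proved, $r/\sum_ir_i$ is locally constant along the path, and hence constant.
\end{proof}

\end{document}
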